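\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Blind Demixing Below the Degrees of Freedom:\\ Algorithms and Optimal Bounds for Multiple Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $r$ sensors whose $N$-dimensional messages pass through unknown channels with $K$ taps and are superimposed at $M$ receivers, each of which records $L$ samples. Identifying the channels requires $L\ge rK$, however many receivers there are. How many samples are needed if only the messages are wanted? We answer this question for Gaussian codes and Rayleigh channels in the overloaded regime, where the channels cannot be identified. For every $M$ and every noise variance $\sigma^2$, the minimax error per message is, up to absolute constants,
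\[
\min\Big\{1,\ \frac{KN(r+\sigma^2)^2}{ML^2}\Big(1+\frac{rKN}{L^2}\Big)\Big\},
\]
provided that $L$ exceeds $N+\sqrt{rN}$ by logarithmic factors. A polynomial-time algorithm attains this rate. In particular, with $M\le r$ receivers and little noise, an order of $r\sqrt{KN/M}$ samples is necessary and sufficient for a fixed accuracy. If the covariance of the received signal is known, a semidefinite program recovers all messages exactly from $N+\sqrt{rN}$ samples, up to logarithmic factors. This bound is optimal up to those factors and does not involve $K$.
\end{abstract}

\section{Introduction}

Let sensor $i$ encode a message $x_i\in\CC^N$ into a signal $g_i$ of length $L$ by a known linear code. On its way to receiver $m$, the signal is convolved with an unknown impulse response $f_{im}$ of length $K$. The receivers record
\begin{equation}\label{eq:conv}
\sum_{i=1}^r f_{im}*g_i+\text{noise},\qquad m=1,\dots,M .
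\end{equation}
How small can $L$ be if all the messages are to be recovered?

For one receiver, Ling and Strohmer \cite{LS} proved that a semidefinite program finds the messages and the channels once $L$ is of order $r^2(K+N)$, up to logarithms and a coherence factor. Jung, Krahmer and St\"oger \cite{JKS} reduced $r^2$ to $r$, which matches the number of unknowns. The last of the five open questions in \cite{LS} asks what changes when there are several receivers, but fewer than $r$.

A count of unknowns suggests that little changes. Every new receiver brings $rK$ new channel coefficients, so $L\ge rK$ remains necessary for finding the channels. This is also the cost of training all channels with pilots. In a large network of sensors with short messages, it dominates everything else.

The receiver, however, usually has no use for the channels. We show that the messages can be recovered when $L$ is far below $rK$, and we determine exactly at what rate. Here is the noiseless case, with logarithmic side conditions suppressed.

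\begin{theorem}[Informal version]
Let the codes be Gaussian, let the channel taps be independent Gaussian variables, and suppose that $L\ll rK$ and $L\gg N+\sqrt{rN}$. The number of samples that is necessary and sufficient for a mean squared error $\eps$ per message is
\[
L\asymp r\sqrt{\frac{KN}{M\eps}}\quad\text{if }M\le\frac r\eps,
\qquad\qquad
L\asymp\sqrt{rKN}\,\Big(\frac{r}{M\eps}\Big)^{1/4}\quad\text{if }M\ge\frac r\eps .
\]
A polynomial-time algorithm attains both bounds. For $M=\infty$, a semidefinite program recovers all messages exactly as soon as $L\gg N+\sqrt{rN}$.
\end{theorem}

For example, take $K=N$ and fix the accuracy. Then $M\le r$ receivers reduce $L$ from $rK$ to $rK/\sqrt M$. At $M=r$ the sample size grows like $\sqrt r$, so the number of sensors can be quadratic in $L$. Even a single receiver gains when $N\ll K$, since it needs $r\sqrt{KN}$ samples in place of $rK$.

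These gains have a price. We assume random channels with a known covariance, whereas \cite{LS,JKS} treat deterministic ones. For finite $M$ we recover the messages approximately, which our lower bound shows to be unavoidable. Digital messages can still be decoded exactly.

\subsection{Related work}

The convex approach to blind deconvolution with a random code is due to Ahmed, Recht and Romberg \cite{ARR}. Besides \cite{LS,JKS}, its extensions to mixtures include nonconvex methods \cite{LS2} and modulated inputs \cite{HA}. Sparse models, including several known mixtures of the same convolutions, are treated in \cite{FRW}. Sharp identifiability conditions for a single convolution are given in \cite{LLB}. All of these works recover the channels together with the messages, so they do not go below the number of unknowns.

Second-order statistics have long been used for blind channel identification \cite{TXK}. It is also known that a covariance matrix can carry quadratically many parameters \cite{PV,DSBN}. The closest result to ours is that of Fengler, Haghighatshoar, Jung and Caire \cite{FHJC}. They show that, under flat fading, a large array can detect about $L^2$ active users up to logarithmic factors. This is the case $K=N=1$ of Theorem~\ref{thm:sdp}, in which their logarithmic factors are better than ours. A message can be sent in that framework by selecting a column of a dictionary, but the dictionary then grows exponentially with the message length. A sample size proportional to $r^2/L^2$ also appears in the support recovery problem of Ramesh, Murthy and Tyagi \cite{RMT}. We are not aware of an earlier guarantee for \eqref{eq:conv} with linear codes and $L<rK$, or of a matching lower bound.

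Several of our tools are borrowed. Lifting to $x_ix_i^*$ follows \cite{CSV}, and the dual certificate is built by the golfing scheme \cite{Gross}. The iteration is a singular value projection \cite{JMD} with fresh samples in each round, as in \cite{JNS}. The noise estimate follows the analysis of masked sample covariances in \cite{CGT}. Bounding mutual information through an approximate description of the model goes back to \cite{YB}.

\subsection{Organization of this manuscript}

Section~\ref{s:prelim} introduces the model and settles when the channels can be identified. Section~\ref{s:main} states the main results, and Section~\ref{s:proofs} proves them. Section~\ref{s:concl} lists open problems. The Appendix contains standard inequalities and an estimate for the Fourier matrix.

\section{Preliminaries and Basic Setup}\label{s:prelim}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\circ$ for the entrywise product. The letters $C$ and $c$ denote positive absolute constants that may change from line to line. Constants with subscripts are absolute and fixed, and $C_0$ is sufficiently large. The indices $l,k$ refer to frequencies.

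\subsection{The basic model}

After a discrete Fourier transform, \eqref{eq:conv} reads
\begin{equation}\label{eq:model}
y_m=\sum_{i=1}^r\diag(Bh_{im})A_ix_i+\sigma w_m\in\CC^L,\qquad m=1,\dots,M .
\end{equation}
Here $B$ consists of the first $K\le L/2$ columns of the unitary DFT matrix. The known codes $A_i\in\CC^{L\times N}$ have i.i.d.\ $\CN(0,1)$ entries. The channels are $h_{im}\sim\CN(0,\frac LK I_K)$, and the noise is $w_m\sim\CN(0,I_L)$. All these objects are independent. The messages $x_i$ are deterministic. Since their phases cannot be observed, the targets are the matrices $X_i=x_ix_i^*$.

The frequency response $Bh_{im}$ has covariance $Q=\frac LKBB^*$, which has unit diagonal. Given the codes, the $y_m$ are i.i.d.\ $\CN(0,R)$ with
\begin{equation}\label{eq:R}
R=\cM(X)+\sigma^2I,\qquad \cM(Z):=Q\circ\sum_iA_iZ_iA_i^* .
\end{equation}
Thus the channels have disappeared, and every entry of $R$ with $Q_{lk}\ne0$ is a linear equation for the $X_i$. We put
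\[
\hat R=\frac1M\sum_my_my_m^*,\qquad \nu=r+\sigma^2,\qquad \kappa=\frac{rKN}{L^2},\qquad \Lambda=\max_l\sum_k|Q_{lk}| .
\]
The minimax risk is
\[
\cR=\inf_{\hat X}\ \sup_{\|x_1\|,\dots,\|x_r\|\le1}\ \frac1r\sum_{i=1}^r\E\|\hat X_i-X_i\|_F^2 ,
\]
where the infimum is over all functions of the codes and of $y_1,\dots,y_M$.

\subsection{When can the channels be identified?}

For the full problem, the count of unknowns is the exact threshold.

\begin{proposition}\label{prop:count}
Let $\sigma=0$, $M\le r$, and let all $x_i$ be nonzero. If $L>r\big(K+\frac{N-1}M\big)$, then almost surely the data determine all the matrices $h_{im}x_i^T$. If $L<r\big(K+\frac{N-1}M\big)$, then infinitely many such families of matrices fit the data.
\end{proposition}

If $N\ge MK$, this threshold is within a factor of two of the number $rN/M$ that the messages alone account for. The interesting case is $N\ll MK$, in which almost all the unknowns are channel coefficients.

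\subsection{Weights and back-projection}

The entries of $\hat R$ are not equally reliable, because $|Q_{lk}|$ decays away from the diagonal. For a set $\Omega$ of frequencies and a parameter $\theta>0$, define
\[
W_{lk}=\frac{\overline{Q_{lk}}}{\theta+|Q_{lk}|^2},\qquad V_{lk}=W_{lk}Q_{lk}\qquad\text{for distinct }l,k\in\Omega,
\]
and set all other entries of $W$ and $V$ to zero. Let
\[
D=\sum_{l,k}V_{lk},\qquad d=\max_l\sum_kV_{lk},\qquad \eta=\frac{Nd}{D},\qquad
\cB_i(Z)=\frac1DA_i^*(W\circ Z)A_i .
\]
The number $D$ is a soft count of the equations whose gain $|Q_{lk}|^2$ exceeds $\theta$. Note that
\begin{equation}\label{eq:VW}
0\le V_{lk}\le1,\qquad |W_{lk}|^2\le V_{lk}/\theta,\qquad \|V\|\le d,\qquad \|W\|\le\Lambda/\theta .
\end{equation}

\section{Main Results}\label{s:main}

\subsection{The case of a known covariance}

Suppose first that $R$ is known, which corresponds to $M=\infty$. In this subsection we allow $n\ge r$ sensors, of which an unknown set of at most $r$ is active. The sums in \eqref{eq:model} and \eqref{eq:R} then run up to $n$. We solve
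\begin{equation}\label{eq:sdp}
\min\ \sum_{i=1}^n\Tr Z_i\qquad\text{subject to}\qquad Z_i\succeq0,\quad \cM(Z)_{lk}=R_{lk}\ \text{ for all }l\ne k .
\end{equation}

\begin{theorem}[Exact recovery]\label{thm:sdp}
Let $x_1,\dots,x_n$ be arbitrary vectors, at most $r$ of them nonzero, and put $\ell=1+\log(nL)$. If
\[
L\ge C_0\big(N\ell^6+\sqrt{rN}\,\ell^3\big),
\]
then $(X_1,\dots,X_n)$ is the unique minimizer of \eqref{eq:sdp} with probability at least $1-1/L$.
\end{theorem}

The condition involves neither $K$, nor $\sigma$, nor the powers of the sensors. It is optimal up to the logarithms. Indeed, $L\ge N$ is needed for the codes to be injective. Moreover, $R$ has only $L^2$ real parameters, while $r$ messages have $r(2N-1)$.

\subsection{Finitely many receivers}

Choose disjoint sets of frequencies $\Omega_1,\dots,\Omega_T$ and parameters $\theta_1,\dots,\theta_T$. The algorithm is as follows.
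\begin{enumerate}
\item Set $\hat X_i=0$ for all $i$.
\item For $j=T,T-1,\dots,1$, use the weights of $(\Omega_j,\theta_j)$ to form
\[
S_i=\hat X_i+\cB_i\big(\hat R-\cM(\hat X)\big),\qquad i=1,\dots,r .
\]
Then replace each $\hat X_i$ by $\lambda vv^*$. Here $v$ is a unit eigenvector of $S_i$ for its largest eigenvalue, and $\lambda$ is that eigenvalue clipped to $[0,1]$.
\end{enumerate}
The \emph{standard schedule} takes $T=\lceil2\ell\rceil$, with $\ell$ as in the theorem below, and disjoint intervals $\Omega_j$ with
\[
|\Omega_j|=\Big\lfloor\frac{L}{2j^2}\Big\rfloor,\qquad
\theta_j=\frac1{4\kappa_j(1+\kappa_j)},\qquad \kappa_j=C_2\,j^4\kappa .
\]
It needs no knowledge of $\sigma$. Its cost is $O((M+rN)L^2)$ arithmetic operations and $rT$ eigenvector computations of size $N$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $N\ge2$ and $\ell=1+\log(rLM)$. Assume that the system is overloaded, in the sense that
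\begin{equation}\label{eq:over}
K(r+\sigma^2)\ge C_0L\ell^3 ,
\end{equation}
and put
\[
\eps=\frac{KN(r+\sigma^2)^2}{ML^2}\Big(1+\frac{rKN}{L^2}\Big).
\]
\begin{enumerate}
\item[(a)] The minimax risk satisfies $\cR\ge c\min\{1,\eps\}$.
\item[(b)] If also $L\ge C_0(N\ell^{10}+\sqrt{rN}\,\ell^2)$, then for all messages with $\|x_i\|\le1$ the standard schedule gives
\[
\frac1r\sum_i\E\|\hat X_i-X_i\|_F^2\le C\min\{1,\eps\},\qquad
\E\max_i\|\hat X_i-X_i\|_F^2\le C\ell^6\eps .
\]
\end{enumerate}
\end{theorem}

The bounds on the average error match without logarithmic factors. Solving for $L$ gives the informal theorem.

The second bound in (b) yields exact recovery of digital messages. Suppose that each $X_i$ belongs to a known set whose elements are at Frobenius distance at least one from each other. Such a set can have $e^{cN}$ elements. By Markov's inequality, rounding then recovers all $r$ messages with probability at least $1-C\ell^6\eps$.

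The two factors in $\eps$ have different origins. About $L^2/K$ entries of $R$ have gain of order one. If $\kappa\le1$, they outnumber the $rN$ unknowns, and the first factor is the resulting error. If $\kappa>1$, the weak entries further from the diagonal must be used as well, which costs the second factor. The same principle holds for every delay profile.

\begin{theorem}[Arbitrary delay profiles]\label{thm:general}
Replace $Bh_{im}$ in \eqref{eq:model} by independent $\CN(0,Q)$ vectors, where $Q$ has unit diagonal and $|Q_{lk}|$ depends only on $l-k$ modulo $L$. Let $N\ge2$, $\ell=1+\log(rLM)$, $\nu\ge C_0\ell^2\Lambda$ and $\theta>0$.
\begin{enumerate}
\item[(a)] If $\sum_{l,k}\log(1+|Q_{lk}|^2/\theta)\le c_0rN$, then $\cR\ge\frac18\min\{1,\nu^2/(rM\theta)\}$.
\item[(b)] If $\sum_{l\ne k}|Q_{lk}|^2/(\theta+|Q_{lk}|^2)\ge C_0rN\ell^3$ and $L\ge C_0N\ell^8$, then the algorithm with a suitable schedule has risk at most $C\nu^2/(rM\theta)$.
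\end{enumerate}
\end{theorem}

\section{Proofs}\label{s:proofs}

We first show that back-projection approximately inverts $\cM$ on any fixed family of low-rank matrices. This gives the dual certificate for Theorem~\ref{thm:sdp}. Together with a noise estimate, it also gives the convergence of the iteration. The lower bound is proved by a separate argument.

Subsections~\ref{s:iso} and \ref{s:noise}--\ref{s:lower} are valid for every covariance $Q$ with unit diagonal. For such a matrix, $\|Q\|\le\Lambda$ and $\sum_k|Q_{lk}|^2\le\Lambda$.

\subsection{Local isometry property}\label{s:iso}

The data involve $A_i$ only through very few of its directions. The following lemma exploits this.

\begin{lemma}\label{lem:split}
Let $A\in\CC^{L\times N}$ have i.i.d.\ $\CN(0,1)$ entries. Let $\Delta$ be a fixed Hermitian matrix whose range lies in a subspace $U\subset\CC^N$ of dimension at most two. Let $\Xi$ be a random Hermitian matrix with zero diagonal that is independent of the restriction of $A$ to $U^\perp$. If $\E|u^*(A^*\Xi A-\Delta)v|^2\le\tau^2$ for all fixed unit vectors $u,v$, then
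\[
\E\|A^*\Xi A-\Delta\|^2\le C\big(N\tau^2+N\,\E\|\Xi\|_F^2+N^2\,\E\|\Xi\|^2\big).
\]
\end{lemma}

\begin{proof}
Use an orthonormal basis adapted to $U$. At most $4N$ entries lie outside the block $U^\perp\times U^\perp$, and we bound their contribution in the Frobenius norm.

For the remaining block, condition on $\Xi$. If $v\in U^\perp$ is a unit vector, then $v^*A^*\Xi Av=\sum_k\lambda_k(\Xi)|\gamma_k|^2$ with i.i.d.\ $\gamma_k\sim\CN(0,1)$. This sum is centered because $\Tr\Xi=0$. By Bernstein's inequality, its modulus exceeds $C(\sqrt t\,\|\Xi\|_F+t\|\Xi\|)$ with probability at most $2e^{-t}$. A union bound over a $\frac14$-net with at most $9^{2N}$ points, followed by integration in $t$, completes the proof.
\end{proof}

\begin{lemma}[Key Lemma]\label{lem:key}
Let $\Delta=(\Delta_j)$ be a fixed family of Hermitian matrices of rank at most two, at most $r$ of them nonzero. Put $s=\sum_j\|\Delta_j\|_F^2$ and $s_\infty=\max_j\|\Delta_j\|_F^2$. If $\ell\ge1+\log(rL)$ and $\ell^4\eta\le1$, then for every $i$
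\[
\E\|\cB_i\cM(\Delta)-\Delta_i\|^2\le C\Big(\frac{Ns}{D}+\eta s_\infty\Big).
\]
\end{lemma}

\begin{proof}
We have $D\,\cB_i\cM(\Delta)=A_i^*\Xi A_i$, where $\Xi=\sum_j\Xi_j$ and $\Xi_j=V\circ(A_j\Delta_jA_j^*)$. We apply Lemma~\ref{lem:split} with $D\Delta_i$ in place of $\Delta$, and with $U$ the range of $\Delta_i$.

Let $\alpha_{jl}$ be the $l$-th row of $A_j$. For $l\ne k$, the variable $\alpha_{jl}\Delta_j\alpha_{jk}^*$ is centered and has variance $\|\Delta_j\|_F^2$. These variables are uncorrelated for different triples $(j,l,k)$, because each row is invariant under a change of phase. Hence
\[
\E\|\Xi\|_F^2\le Ds,\qquad \Big\|\sum_j\E\,\Xi_j^2\Big\|\le ds .
\]
For any vector $g$ we have $\|V\circ gg^*\|\le d\max_l|g_l|^2$. Diagonalizing each $\Delta_j$ therefore gives $\E\max_j\|\Xi_j\|^2\le C\ell^2d^2s_\infty$. By Lemma~\ref{lem:ros},
\[
\E\|\Xi\|^2\le C(\ell ds+\ell^4d^2s_\infty).
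\]

Now fix unit vectors $u,v$. The part of $u^*A_i^*\Xi A_iv$ that comes from the sensors $j\ne i$ is centered and has variance at most $Ds$. The part from $j=i$ is
\[
\sum_{l\ne k}V_{lk}\zeta_{lk},\qquad
\zeta_{lk}=\overline{\alpha_{il}u}\;(\alpha_{il}\Delta_i\alpha_{ik}^*)\;(\alpha_{ik}v).
\]
Here $\E\zeta_{lk}=u^*\Delta_iv$ and $\E|\zeta_{lk}|^2\le C\|\Delta_i\|_F^2$. Two terms are independent unless they share an index. So this part has mean $Du^*\Delta_iv$ and variance at most $CDd\,s_\infty$.

We may thus take $\tau^2=CD(s+ds_\infty)$. After division by $D^2$, Lemma~\ref{lem:split} gives the bound
\[
C\Big(\frac{Ns}D(1+\ell\eta)+\eta s_\infty(1+\ell^4\eta)\Big). \qedhere
\]
\end{proof}

\subsection{Constructing a dual certificate: proof of Theorem~\ref{thm:sdp}}

If $x_i\neq0$, let $\cT_i=\{x_iu^*+ux_i^*:u\in\CC^N\}$ and $E_i=X_i/\|x_i\|^2$. Otherwise let $\cT_i=\{0\}$ and $E_i=0$. The real vector space $\cT=\bigoplus_i\cT_i$ has dimension at most $2rN$. Let $\cP$ and $\cP^\perp$ be the orthogonal projections onto $\cT$ and its complement. For a Hermitian family $Z$,
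\[
\|(\cP Z)_i\|_F\le\sqrt2\,\|Z_i\|,\qquad \|(\cP^\perp Z)_i\|\le\|Z_i\| .
\]
Write $|Z|=\max_i\|Z_i\|_F$. Let $\mathcal Y$ be the space of families $(A_i^*YA_i)_i$, where $Y$ is Hermitian and supported on $\{l\ne k:Q_{lk}\ne0\}$.

\emph{Step 1: A sufficient condition.} Suppose that $\cP\mathcal Y=\cT$, and that some $G\in\mathcal Y$ satisfies
\begin{equation}\label{eq:cert}
\cP G=E,\qquad \max_i\|(\cP^\perp G)_i\|\le\tfrac12 .
\end{equation}
If $X+H$ is feasible, then $H$ is orthogonal to $\mathcal Y$ and $(\cP^\perp H)_i\succeq0$. Therefore
\[
\sum_i\Tr H_i=\langle E-G,H\rangle+\sum_i\Tr(\cP^\perp H)_i\ge\frac12\sum_i\Tr(\cP^\perp H)_i .
\]
So a minimizer has $H\in\cT$. Then $H$ is orthogonal to $\cP\mathcal Y=\cT$, and hence $H=0$.

\emph{Step 2: Golfing.} Take $T=\lceil3\ell\rceil$ disjoint intervals of length $\lfloor L/T\rfloor$, and let $\theta=(2K)^{-2}$. By Lemma~\ref{lem:dft}, each interval has $D\ge cL^2/T^2$ and $\eta\le CNT^2/L$. Let $\mathcal G_t\Delta=(\cB_i\cM(\Delta))_i\in\mathcal Y$ be formed with the $t$-th interval.

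Fix $\Delta\in\cT$. Lemma~\ref{lem:key} and the assumption on $L$ give
\[
\E\|(\mathcal G_t\Delta-\Delta)_i\|^2\le \frac{C}{C_0\ell^4}\,|\Delta|^2 .
\]
The matrix on the left is a Gaussian polynomial of degree four. Lemma~\ref{lem:hyper}, with $p$ a large multiple of $\ell$, and Markov's inequality show that
\begin{equation}\label{eq:golf}
\max_{i\le n}\|(\mathcal G_t\Delta-\Delta)_i\|\le\tfrac1{10}|\Delta|
\end{equation}
with probability at least $1-L^{-10}$.

For $\Delta^0\in\cT$ define
\[
\Delta^t=\Delta^{t-1}-\cP\mathcal G_t\Delta^{t-1},\qquad
\Gamma\Delta^0=\sum_{t=1}^T\mathcal G_t\Delta^{t-1},\qquad J\Delta^0=\Delta^T .
\]
The maps $\Gamma:\cT\to\mathcal Y$ and $J:\cT\to\cT$ are linear, and $\cP\Gamma=I-J$. Since the intervals are disjoint, $\Delta^{t-1}$ is independent of $\mathcal G_t$. If \eqref{eq:golf} holds at every step, then $|\Delta^t|\le4^{-t}|\Delta^0|$, and so
\begin{equation}\label{eq:golf2}
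|J\Delta^0|\le L^{-4}|\Delta^0|,\qquad \max_i\|(\cP^\perp\Gamma\Delta^0)_i\|\le\tfrac2{15}|\Delta^0| .
\end{equation}
We have $rN\le L^2$. Hence, with probability at least $1-1/L$, \eqref{eq:golf2} holds simultaneously for $\Delta^0=E$ and for all elements of a fixed orthonormal basis of $\cT$.

\emph{Step 3: An exact certificate.} Equip $\cT$ with the Frobenius norm. On the event just described, $\|J\|\le\sqrt{2r^2N}\,L^{-4}\le\frac12$. Thus $\cP\Gamma$ is invertible, and $\cP\mathcal Y=\cT$.

Write $(I-J)^{-1}E=E+\Delta'$. The Frobenius norm of $\Delta'=(I-J)^{-1}JE$ is at most $2\sqrt r\,L^{-4}$. The absolute values of its coefficients in the basis therefore sum to at most $2\sqrt{2r^2N}\,L^{-4}\le1$. By \eqref{eq:golf2}, $G=\Gamma(E+\Delta')$ satisfies \eqref{eq:cert}, with $\frac4{15}$ in place of $\frac12$. \qed

\subsection{Estimation of the sampling noise}\label{s:noise}

From now on $\ell=1+\log(rLM)$ and $\|x_i\|\le1$. In this subsection and the next two we assume that
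\begin{equation}\label{eq:O}
\nu\ge C_*\ell^2\Lambda
\end{equation}
for a sufficiently large absolute constant $C_*$.

\begin{lemma}\label{lem:cov}
We have $\E\|R-\E R\|^2\le\nu^2/64$ and $\E\|R\|^4\le C\nu^4$.
\end{lemma}

\begin{proof}
With $g_i=A_ix_i$, the difference $R-\E R$ is the sum of the independent centered matrices $Q\circ g_ig_i^*-\|x_i\|^2I$. A direct computation gives $\E(Q\circ g_ig_i^*)^2\preceq2\Lambda I$. Also $\|Q\circ g_ig_i^*\|\le\Lambda\max_l|g_{il}|^2$. By Lemma~\ref{lem:ros},
\[
\E\|R-\E R\|^2\le C(\ell r\Lambda+\ell^4\Lambda^2),
\]
and the first claim follows from \eqref{eq:O}. The second follows from $\|\E R\|\le\nu$ and Lemma~\ref{lem:hyper}.
\end{proof}

\begin{lemma}\label{lem:noise}
Let $\ell\eta\le1$ and $\xi=N\nu^2/(M\theta D)$. Then $\E\|\cB_i(\hat R-R)\|^2\le C(\xi+\xi^2)$ for every $i$.
\end{lemma}

\begin{proof}
The matrix $\Xi=W\circ(\hat R-R)$ depends on $A_i$ only through $A_ix_i$. We apply Lemma~\ref{lem:split} with $\Delta=0$ and $U=\CC x_i$.

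Condition on all the codes, fix unit vectors $u,v$, and put $a=A_iu$ and $b=A_iv$. Then $a^*\Xi b$ is the centered average of the $M$ quadratic forms $y_m^*Fy_m$, where $F_{kl}=\overline{a_l}W_{lk}b_k$. Its conditional variance is
\[
\Tr(FRF^*R)/M\le\|R\|^2\|F\|_F^2/M .
\]
By the Cauchy--Schwarz inequality, Lemma~\ref{lem:cov} and \eqref{eq:VW}, we may take $\tau^2=C\nu^2D/(M\theta)$. The conditional variance of $\hat R_{lk}$ is $R_{ll}R_{kk}/M$, so $\E\|\Xi\|_F^2$ obeys the same bound.

For the operator norm, write $\Xi=\sum_mY_m$ with $Y_m=W\circ(y_my_m^*-R)/M$. Given the codes, Wick's formula yields
\[
\sum_m\E Y_m^2=\frac1M\,R\circ\big(W\diag(R)W\big),
\]
where $\diag(R)$ is the diagonal part of $R$. Both factors are positive semidefinite. The norm of the right-hand side is therefore at most $\|R\|^2d/(M\theta)$. Furthermore,
\[
\|Y_m\|\le\frac{\Lambda}{M\theta}\big(\max_l|y_{ml}|^2+\|R\|\big).
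\]
Lemma~\ref{lem:ros}, applied conditionally, and Lemma~\ref{lem:cov} give
\[
\E\|\Xi\|^2\le C\nu^2\Big(\frac{\ell d}{M\theta}+\frac{\ell^4\Lambda^2}{M^2\theta^2}\Big).
\]
After division by $D^2$, Lemma~\ref{lem:split} gives the bound $C\big(\xi(1+\ell\eta)+\xi^2\ell^4\Lambda^2/\nu^2\big)$. Now use \eqref{eq:O}.
\end{proof}

\subsection{Convergence of the iteration}

For an estimate $\hat X$, let
\[
\beta=\frac1r\sum_i\E\|\hat X_i-X_i\|_F^2+\ell^{-6}\,\E\max_i\|\hat X_i-X_i\|_F^2 .
\]
We need the second term because a large error of one sensor disturbs all the others. Every iterate has $\beta\le4$, since $\|\hat X_i-X_i\|_F^2\le2$.

\begin{proposition}\label{prop:upper}
There is an absolute constant $C_1$ with the following property. Suppose that in every round $D_j\ge C_1rN$ and $C_1\ell^6\eta_j\le1$. Put $\xi_j=\nu^2/(rM\theta_j)$. Then the output of the algorithm satisfies
\[
\beta\le2^{2-T}+C\sum_{j=1}^T2^{-j}(\xi_j+\xi_j^2).
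\]
\end{proposition}

\begin{proof}
Consider round $j$, and let $\Delta=X-\hat X$ be the error at its start. Since $W$ has zero diagonal,
\[
S_i-X_i=F_i+G_i,\qquad F_i=\cB_i\cM(\Delta)-\Delta_i,\qquad G_i=\cB_i(\hat R-R).
\]
By Weyl's inequality, the new estimate is within $\|S_i-X_i\|$ of $S_i$ in operator norm. Its error has rank at most two. So the squared Frobenius norm of the new error is at most $16(\|F_i\|^2+\|G_i\|^2)$.

The family $\Delta$ depends on the channels, on the noise, and on the rows of the codes used in earlier rounds. It is therefore independent of the rows in $\Omega_j$. Given $\Delta$, Lemma~\ref{lem:key} applies to $F_i$, which is a Gaussian polynomial of degree four.

The term $G_i$ does not involve $\Delta$, so no conditioning is needed for it. It is a Gaussian polynomial of degree six, and Lemma~\ref{lem:noise} applies with $\xi\le\xi_j$.

By Lemma~\ref{lem:hyper}, taking the maximum over $i$ costs at most a factor $C\ell^6$ in both cases. Consequently
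\[
\beta_{\rm new}\le C\Big(\frac{rN}{D_j}+\ell^6\eta_j\Big)\beta_{\rm old}+C(\xi_j+\xi_j^2).
\]
For large $C_1$ the factor in front of $\beta_{\rm old}$ is at most $\frac12$. Iterating from $j=T$ down to $j=1$ proves the claim.
\end{proof}

\subsection{The lower bound}\label{s:lower}

\begin{proposition}\label{prop:lower}
There is an absolute constant $c_0$ with the following property. If $N\ge2$ and
\[
\Psi(\theta):=\sum_{l,k}\log\big(1+|Q_{lk}|^2/\theta\big)\le c_0rN,
\]
then $\cR\ge\frac18\min\{1,\nu^2/(rM\theta)\}$.
\end{proposition}

\begin{proof}
Put $\delta^2=\min\{\frac12,\nu^2/(rM\theta)\}$. Increasing $\theta$ if necessary, we may assume that $\theta=\nu^2/(rM\delta^2)$. This does not increase $\Psi(\theta)$. We show that $\cR\ge\delta^2/4$.

\emph{Step 1: The prior.} Let $x_i=\sqrt{1-\delta^2}\,e_1+\delta u_i$, where the $u_i$ are independent and uniform on the unit sphere of $e_1^\perp$. Below the diagonal, the first column of $X_i$ equals $\delta\sqrt{1-\delta^2}\,u_i$. It therefore suffices to show that every estimator satisfies
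\begin{equation}\label{eq:goal}
\frac1r\sum_i\E\|\hat u_i-u_i\|^2\ge\frac12 .
\end{equation}
We may assume that $\|\hat u_i\|\le1$.

Let $\Pi$ be the Frobenius projection onto the convex set $\{Z\succeq\frac\nu2I\}$. Let $\tilde y=(\tilde y_m)$ be a sample of size $M$ from $\CN(0,\Pi(R))$. Here $\E R=\nu I$. By Lemma~\ref{lem:cov}, we can couple $\tilde y$ with $y$ so that they agree with probability at least $\frac{15}{16}$. The loss in \eqref{eq:goal} is at most $4$. So it is enough to prove \eqref{eq:goal} for $\tilde y$, with $\frac34$ in place of $\frac12$.

\emph{Step 2: An approximate description of $R$.} Put $a_i=A_ie_1$ and $b_i=A_iu_i$. These are independent standard Gaussian vectors. The matrix
\[
R^0=(1-\delta^2)\,Q\circ\sum_ia_ia_i^*+(r\delta^2+\sigma^2)I
\]
is a function of the codes $A=(A_i)$, and
\[
R-R^0=Q\circ\sum_i\Big(\delta\sqrt{1-\delta^2}\,(a_ib_i^*+b_ia_i^*)+\delta^2(b_ib_i^*-I)\Big).
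\]
The summands are independent and centered. Hence
\[
\E|R_{lk}-R^0_{lk}|^2\le2r\delta^2|Q_{lk}|^2=\frac{2\nu^2}{M}\cdot\frac{|Q_{lk}|^2}{\theta}.
\]
Define a Hermitian matrix $R'$ as follows. Where $|Q_{lk}|^2\le\theta$, set $R'_{lk}=R^0_{lk}$. Elsewhere set $R'_{lk}=R_{lk}+z_{lk}$. The $z_{lk}$ with $l\le k$ are independent centered Gaussian variables of variance $\nu^2/M$, real on the diagonal and circularly symmetric off it.

The capacity formula for parallel Gaussian channels, and the inequality $\min\{1,t\}\le2\log(1+t)$, give
\[
I(u;R'\mid A)\le C\Psi(\theta),\qquad \E\|R-R'\|_F^2\le\frac{C\nu^2}{M}\Psi(\theta).
\]

\emph{Step 3: The information in the data.} For $R_1,R_2\succeq\frac\nu2I$, the relative entropy between $\CN(0,R_1)$ and $\CN(0,R_2)$ is at most its symmetrized version,
\[
\Tr\big(R_2^{-1}(R_1-R_2)R_1^{-1}(R_1-R_2)\big)\le\frac4{\nu^2}\|R_1-R_2\|_F^2 .
\]
To bound $I(u;\tilde y\mid A,R')$, use $\CN(0,\Pi(R'))^{\otimes M}$ as a reference law. Since $\Pi$ is nonexpansive,
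\[
I(u;\tilde y\mid A)\le I(u;R'\mid A)+\frac{4M}{\nu^2}\E\|R-R'\|_F^2\le C\Psi(\theta)\le\frac{r(N-1)}4
\]
if $c_0$ is small enough.

\emph{Step 4: From information to error.} Let $q=N-1$ and $v_i=\E[u_i\mid\tilde y,A]$. For a fixed vector $v$, the uniform law on the sphere satisfies $\E\exp(2q\operatorname{Re}v^*u_i)\le\exp(q\|v\|^2)$. The Donsker--Varadhan inequality thus gives
\[
2q\,\E\|v_i\|^2\le I(u_i;\tilde y,A)+q\,\E\|v_i\|^2 .
\]
The $u_i$ are independent of each other and of $A$. Therefore
\[
q\sum_i\E\|v_i\|^2\le\sum_iI(u_i;\tilde y,A)\le I(u;\tilde y\mid A)\le\frac{rq}4 .
\]
The smallest mean squared error for $u_i$ is $1-\E\|v_i\|^2$. Its average over $i$ is at least $\frac34$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:dft}, $\Lambda\le C\ell L/K$. So \eqref{eq:over} implies \eqref{eq:O}. Note also that $\eps=\kappa(1+\kappa)\nu^2/(rM)$ and $rN=\kappa L^2/K$.

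For (a), take $1/\theta=c_1\kappa(1+\kappa)$ with $c_1\le1$. Treating $\kappa\le1$ and $\kappa>1$ separately, we find $1/(\theta+\sqrt\theta)\le2\sqrt{c_1}\,\kappa$. Lemma~\ref{lem:dft} then gives
\[
\Psi(\theta)\le\frac{CL^2}{K(\theta+\sqrt\theta)}\le C\sqrt{c_1}\,rN .
\]
For small $c_1$, Proposition~\ref{prop:lower} yields $\cR\ge\frac18\min\{1,c_1\eps\}$.

For (b), the intervals fit because $\sum_j1/(2j^2)<1$. We have $|\Omega_j|\ge L/(4j^2)$ and $\theta_j+\sqrt{\theta_j}\le1/\kappa_j$. By Lemma~\ref{lem:dft},
\[
D_j\ge\frac{c}{j^4}\min\Big\{L^2,\frac{\kappa_jL^2}K\Big\}=c\min\Big\{\frac{L^2}{j^4},\,C_2rN\Big\},
\qquad \eta_j\le\frac{Cj^4N}{L}.
\]
Choose first $C_2$ and then $C_0$ large. Since $j\le3\ell$, the hypotheses of Proposition~\ref{prop:upper} hold, with $\xi_j\le Cj^8\eps$.

If $\eps>1$, the claim follows from $\beta\le4$. If $\eps\le1$, we obtain
\[
\beta\le2^{2-T}+C\eps\sum_jj^{16}2^{-j}\le C\eps .
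\]
The last step uses $2^{-T}\le1/(LM)\le\eps$, which follows from \eqref{eq:over}. \qed

\subsection{Proof of Theorem~\ref{thm:general}}

Part (a) is Proposition~\ref{prop:lower}. For (b), let $\bar D$ be the sum in the hypothesis, and let $T=\lceil2\ell\rceil$. Assign each frequency independently and uniformly to one of $\Omega_1,\dots,\Omega_T$, and take all $\theta_j=\theta$.

All rows contribute equally to $\bar D$, so $d_j\le\bar D/L$. Moreover,
\[
\E D_j=\frac{\bar D}{T^2},\qquad \operatorname{Var}D_j\le\frac{2\bar D}{T^2}+\frac{4\bar D^2}{LT^3}.
\]
By Chebyshev's inequality, the probability that some $D_j$ is below $\bar D/(2T^2)$ is at most $8T^3/\bar D+16T^2/L<\frac12$. Fix a partition for which this does not happen. Then $\eta_j\le2NT^2/L$, and Proposition~\ref{prop:upper} applies with $\xi_j=\xi:=\nu^2/(rM\theta)$.

Finally, $rN\le\bar D\le L\Lambda/\theta$ and $\nu\ge\Lambda\ge1$ imply $\xi\ge1/(LM)\ge2^{-T}$. Hence $\beta\le C\xi$ if $\xi\le1$. Otherwise we use $\beta\le4$. \qed

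\subsection{Proof of Proposition~\ref{prop:count}}

For each $i$, stack the matrices $h_{im}x_i^T$ into one $MK\times N$ matrix of rank at most one. Such matrices form an irreducible variety of dimension $MK+N-1$. The data are a linear function on the product of $r$ of these varieties. If $ML<r(MK+N-1)$, every nonempty fiber has positive dimension.

Now let $r(N-1)<M(L-rK)$. Since $M\le r$, this implies $N\le L-rK$. Append one Gaussian column to $A_1$, so that the code dimensions become $N_1=N+1$ and $N_i=N$ for $i>1$. Then $\sum_i(N_i-1)\le M(L-rK)$.

Consider the following special codes. The first column of $A_i$ is the indicator of $K$ frequencies, and these sets are disjoint for different $i$. The other columns are unit vectors on the remaining $L-rK$ frequencies. They are assigned cyclically, so that no sensor uses a frequency twice and no frequency is used by more than $M$ sensors.

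At $x_i=e_1$ and generic channels, the differential of the data map is injective. Indeed, the first $rK$ frequencies determine the variations of the channels, by the Vandermonde structure of $B$. Each other frequency then gives $M$ generic equations in at most $M$ variations of the messages. Injectivity is the nonvanishing of a polynomial, so it holds for almost all codes. Hence almost every fiber of the enlarged problem is finite. By the unitary invariance of the codes, this is almost surely true of the fiber through the given messages.

Condition on the data, the other codes, $A_1x_1$ and the range of the enlarged code. The range of $A_1$ is then a uniformly random hyperplane of that range through $A_1x_1$. Almost surely it contains none of the finitely many other directions that occur for sensor $1$ in the fiber. So in every solution of the original problem, the matrix of sensor $1$ has the form $h'x_1^T$. The same holds for each sensor.

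Finally, the matrix $[\diag(A_ix_i)B]_{i\le r}$ has full column rank for the special codes, and hence almost surely. This determines the channels. \qed

\section{Conclusion}\label{s:concl}

The number of unknowns is the threshold for recovering the channels, but it does not limit the recovery of the messages. Below it, the best possible error obeys an explicit law for any number of receivers, and an efficient algorithm attains that law. The number of sensors can grow quadratically with the number of samples.

Several questions remain. (i)~What are the sharp constants, and can the logarithms in the hypotheses be removed? We have not tried to optimize them. (ii)~How does the risk behave near $L=rK$, where it passes from the rate of Theorem~\ref{thm:main} to the regime of Proposition~\ref{prop:count}? (iii)~Our lower bound is for Gaussian codes. How much can be gained by codes that are adapted to the delay profile? (iv)~For $\kappa>1$ the algorithm relies on small entries of $Q$. What is the optimal rate if the delay profile is unknown?

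\section{Appendix}

\subsection{Some useful auxiliary results}

\begin{lemma}[\cite{Tropp}]\label{lem:ros}
If $Y_1,Y_2,\dots$ are finitely many independent centered Hermitian $L\times L$ matrices and $L\ge2$, then
\[
\E\Big\|\sum_jY_j\Big\|^2\le C\log L\,\Big\|\sum_j\E Y_j^2\Big\|+C\log^2L\ \E\max_j\|Y_j\|^2 .
\]
\end{lemma}

\begin{lemma}[Hypercontractivity, {\cite[Sec.~3.2]{PG}}]\label{lem:hyper}
Let $F$ be a polynomial of degree at most $q\le6$ in independent Gaussian variables, with coefficients in a normed space. Then for $p\ge2$,
\[
(\E\|F\|^p)^{2/p}\le Cp^q\,\E\|F\|^2 .
\]
In particular, any $r$ such polynomials satisfy $\E\max_i\|F_i\|^2\le C(2+\log r)^q\max_i\E\|F_i\|^2$.
\end{lemma}

The second statement follows from the first with $p=2+\log r$.

\subsection{The covariance of a low-frequency channel}

\begin{lemma}\label{lem:dft}
Let $Q=\frac LKBB^*$ with $K\le L/2$, and put $w=L/K$. Then $\Lambda\le Cw\log L$, and for every $l$ and $\theta>0$,
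\begin{equation}\label{eq:dft}
\sum_k\log\big(1+|Q_{lk}|^2/\theta\big)\le\frac{Cw}{\theta+\sqrt\theta}.
\end{equation}
If $\Omega$ is an interval of length $pL\ge2$, then
\[
D\ge cp^2L\,\Phi,\qquad \eta\le\frac{CN}{p^2L},\qquad\text{where }\ \Phi=\min\Big\{L,\frac{w}{\theta+\sqrt\theta}\Big\}.
\]
\end{lemma}

\begin{proof}
For $l-k\equiv u$ modulo $L$ with $1\le|u|\le L/2$, we have $|Q_{lk}|=|\sin(\pi u/w)|/|K\sin(\pi u/L)|$. Hence
\begin{equation}\label{eq:dir}
\frac{w\,|\sin(\pi u/w)|}{\pi|u|}\le|Q_{lk}|\le\frac{w}{2|u|}.
\end{equation}
The upper bound gives the estimate for $\Lambda$. For $\theta\ge1$, \eqref{eq:dft} follows from $\sum_k|Q_{lk}|^2=w$. For $\theta<1$, it follows from \eqref{eq:dir}, from $\int_0^\infty\log(1+a^2/u^2)\,du=\pi a$, and from $\log(1+1/\theta)\le2/\sqrt\theta$ for the diagonal term. Since $t/(1+t)\le\min\{1,\log(1+t)\}$, we also get $d\le C\Phi$.

Let $U=\lfloor pL/2\rfloor\ge pL/3$, and write $V(u)$ for the value of $V_{lk}$ when $l,k\in\Omega$ and $l-k=u$. Then $D\ge pL\sum_{u=1}^UV(u)$. It remains to show that this sum is at least $cp\Phi$.

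For $u\le w/2$, \eqref{eq:dir} gives $|Q_{lk}|\ge2/\pi$. As $w\ge2$, the sum is at least $c\min\{U,w\}/(1+\theta)$. This suffices if $\theta\ge1$ or $U\le w$.

Otherwise let $U_0=\min\{U,w/\sqrt\theta\}\ge w$. Each period of length $w$ contains at least $w/3$ integers with $|\sin(\pi u/w)|\ge\frac12$. So $[1,U_0]$ contains at least $U_0/6$ such integers. For them, \eqref{eq:dir} gives $|Q_{lk}|\ge\sqrt\theta/(2\pi)$, and thus $V(u)\ge c$. The sum is therefore at least $cU_0\ge cp\Phi$.
\end{proof}

\end{document}
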